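\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A direct proof of global existence for the shallow water system
with large initial data on the irrotational part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Haspot's theorem on global strong solutions of
the viscous shallow water system near a large quasi-solution, in dimension $N\ge2$.
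One product law, together with its commutator form, controls every term with variable
coefficients. No earlier result on compressible flows is used. The theorem as printed
in 2012 is false for some of the Lebesgue exponents that it allows. We give
counterexamples for these exponents and prove the theorem for all the others.
\end{abstract}

\section{Introduction}
The viscous shallow water system on $\R^N$, $N\ge2$, reads
\begin{equation}\label{SW}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv(\mu\rho D(u))+a\n\rho=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $u$. The matrix $D(u)$ is the
symmetric part of $\n u$, and $\mu,a$ are positive constants.

Matsumura and Nishida \cite{MN} obtained global solutions of the compressible
Navier--Stokes equations for small smooth data. Danchin \cite{D1} reached the critical
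spaces, those invariant under the scaling
$(\rho,u)(t,x)\to(\rho,\lambda u)(\lambda^2t,\lambda x)$. Charve and Danchin \cite{CD},
Chen, Miao and Zhang \cite{CMZ} and Haspot \cite{H1} then measured the high frequencies
in $L^p$. A short account for $2\le p\le\min(4,\frac{2N}{N-2})$, $p<2N$, is given in
\cite[Theorem 4.1]{D2}. Larger values of $p$ are reached in \cite{GSY,CG}, where the low
frequencies are no longer measured in $L^2$. All these results concern small data.

Haspot \cite{H2,H} noticed that \eqref{SW} without pressure has the explicit solutions
\[
(\rho^1,U),\qquad \rho^1=1+z,\quad z=e^{\mu t\D}z_0,\quad U=-\mu\n\ell,\quad\ell=\ln\rho^1,
\]
which he called \emph{quasi-solutions}. Indeed both equations follow from
$\p_t\ell=\mu(\D\ell+|\n\ell|^2)$. As he does, we look for a solution
$\rho=\rho^1e^h$, $u=U+w$. A change of the unit of time gives $\mu=1$, which we assume
in all computations. With $\mathcal L=\dv D=\frac12(\D+\n\dv)$, the system becomes
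\begin{equation}\label{P}
\begin{cases}
\p_th+v\cdot\n h+\dv w=V\cdot w,\\
\p_tw-\mathcal Lw+a\n h=G:=F-v\cdot\n w-w\cdot\n V-D(w)V+D(v)\n h,
\end{cases}
\end{equation}
where
\begin{equation}\label{coef}
(v,V,F)=(U+w,\;U,\;aU).
\end{equation}

The hybrid space $\tB^{s,t}_{2,p,1}$ is $B^s_{2,1}$ on the dyadic blocks $j\le j_0$ and
$B^t_{p,1}$ on the blocks $j>j_0$, where $j_0\in\mathbb N$ is fixed and arbitrary. The
conditions that \cite[Theorem 1]{H} imposes on $p$ and $q$ amount to
\begin{equation}\label{A}
1\le p<\max(4,N),\qquad 1\le q\le\infty,\qquad \frac1p+\frac1q>\frac1N.
\end{equation}
We shall see that this theorem is true if and only if, in addition,
\begin{equation}\label{B}
p\le4,\qquad \frac1p-\frac1q<\frac1N,\qquad \frac{N+2}p+\frac{(6-N)_+}q\ge2.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{A} and \eqref{B}. For all $c,M>0$ there is $\e>0$ with the following
property. Let $\rho_0=(1+z_0)e^{h_0}$ and $u_0=-\mu\n\ln(1+z_0)+w_0$, where
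\begin{gather*}
1+z_0\ge c,\qquad
\|z_0\|_{B^0_{\infty,1}}+\sup_{j>j_0}2^{jN/q}\|\D_jz_0\|_{L^q}\le M,\\
\|z_0\|_{\tB^{\frac N2-2,\frac Np-2}_{2,p,1}}+\|h_0\|_{\tB^{\frac N2-1,\frac Np}_{2,p,1}}
+\|w_0\|_{\tB^{\frac N2-1,\frac Np-1}_{2,p,1}}\le\e .
\end{gather*}
Then \eqref{SW} has a global solution $\rho=\rho^1e^h$, $u=-\mu\n\ln\rho^1+w$, with
\begin{equation}\label{class}
\begin{aligned}
h&\in\widetilde C(\R^+;\tB^{\frac N2-1,\frac Np}_{2,p,1})
\cap L^1(\R^+;\tB^{\frac N2+1,\frac Np}_{2,p,1}),\\
w&\in\widetilde C(\R^+;\tB^{\frac N2-1,\frac Np-1}_{2,p,1})
\cap L^1(\R^+;\tB^{\frac N2+1,\frac Np+1}_{2,p,1}).
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Assume that \eqref{A} holds and \eqref{B} fails. Then there are data $(z_0,h_0,w_0)$,
arbitrarily small in all the norms of Theorem \ref{T1} and with $\D_jz_0=0$ for
$j\le j_0$, for which \eqref{SW} has no solution in the class \eqref{class}.
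\end{theorem}

\begin{remark}
Theorem \ref{T1} is Theorem 1 of \cite{H}, where $(z,h,w)$ is written $(q^1,h^2,u^2)$.
All our comparisons refer to the text of January 2012. That text also puts the low
frequencies of $z_0$ in a space $B^{N/q_1-1}_{q_1,\infty}$. We do not need this
hypothesis, and the data of Theorem \ref{T2} satisfy it. The conditions \eqref{B} are
missing from the printed statement, although the non-strict form of the second one is
assumed in \cite[Proposition 8]{H}. They hold whenever $q\le p\le4$.
\end{remark}

\begin{remark}
The proof in \cite{H} imports two substantial results: the global estimate of
\cite{D1,H1} for the linearized system with convection, and a local existence theorem.
It then treats the terms containing $\rho^1$ one at a time, with a multi-parameter
family of paraproduct estimates. We need none of this. All the terms with variable
coefficients fall under Proposition \ref{prod}. By H\"older's inequality, the large
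quasi-solution is a small coefficient on each of a bounded number of time intervals.
On such an interval it is enough to know the semigroup with constant coefficients and
the $L^p$ estimate for a damped transport equation. Existence follows by smoothing the
coefficients.
\end{remark}

\begin{remark}
The closest earlier argument is the small data proof of \cite{D2}, which builds on the
effective velocity of \cite{H1} and on \cite{Hoff}. Our treatment of low and high
frequencies in Section \ref{S3} is modelled on it, with the Bresch--Desjardins velocity
$u+\mu\n\ln\rho$ of \cite{BD} as the auxiliary unknown. We also use Bony's decomposition
and Meyer's telescoping series (see \cite[Chapter 2]{BCD}), and Leray's regularization
\cite{L}. Subdividing time is a usual device in stability theory. Oscillating data like
those of Section \ref{S5} are familiar from ill-posedness results \cite{BP,CMZ2}.
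\end{remark}

Section \ref{S2} introduces the spaces and states the product law. Section \ref{S3}
contains the linear estimate, and Section \ref{S4} proves Theorem \ref{T1}. Section
\ref{S5}, which is not used elsewhere, proves Theorem \ref{T2}. The product law is
proved in the appendix.

\section{Littlewood--Paley theory and Besov spaces}\label{S2}
\subsection{Homogeneous Besov spaces}
We take the usual partition of unity. Let $\chi$ be smooth, radial and nonincreasing,
equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$, and let
$\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$. Set
\[
S_j=\chi(2^{-j}D),\qquad g_j=\D_jg=\varphi(2^{-j}D)g,\qquad
\tilde g_j=\sum_{|i-j|\le2}g_i .
\]
The norm of $B^s_{m,r}$ is the $\ell^r(\mathbb Z)$ norm of $2^{js}\|g_j\|_{L^m}$.
Elements of Besov spaces are understood to be the sums of their blocks. Besides
Bernstein's inequalities we use three facts from \cite[Chapter 2]{BCD}, in which
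$1\le m\le\infty$:
\begin{gather}
\|e^{t\D}g_j\|_{L^m}\lesssim e^{-c_04^jt}\|g_j\|_{L^m},\label{heat}\\
\|[\D_j,f]g\|_{L^m}\lesssim2^{-j}\|\n f\|_{L^\infty}\|g\|_{L^m},\label{comm}\\
\|e^{t\D}g\|_{L^4(\R^+\times\R^N)}\lesssim\|g\|_{B^{-1/2}_{4,4}}.\label{L4}
\end{gather}
By the Helmholtz decomposition, \eqref{heat} holds for $e^{t\mathcal L}$ as well.
Comparing spectra gives Bony's decomposition in the form
\begin{equation}\label{bony}
\D_j(fg)=\underbrace{\D_j(S_{j-3}f\,\tilde g_j)}_{A_j}
+\underbrace{\D_j(S_{j-3}g\,\tilde f_j)}_{B_j}
+\underbrace{\sum_{k,i\ge j-3,\ |k-i|\le5}\D_j(f_kg_i)}_{C_j}.
\end{equation}

\subsection{Hybrid Besov spaces}
Let $p_j=2$ for $j\le j_0$ and $p_j=p$ for $j>j_0$. Put
$|g|_j=2^{jN/p_j}\|g_j\|_{L^{p_j}}$. On a time interval $I$, let $|g|_{j,\sigma}$ be the
$L^\sigma(I)$ norm of $|g|_j$. We write $E^s=\tB^{N/2+s,N/p+s}_{2,p,1}$, so that
\[
\|g\|_{E^s}=\sum_j2^{js}|g|_j,\qquad \|g\|_{\tL^\sigma E^s}=\sum_j2^{js}|g|_{j,\sigma}.
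\]
As usual $\widetilde C=C\cap\tL^\infty$.

Coefficients will be measured in a weaker norm. Assume $p\le4$, and fix an integer
$J\ge j_0+10$ and an exponent $r$ with
\begin{equation}\label{r}
r\ge p,\qquad \Big|\frac1p-\frac1N\Big|<\frac1r .
\end{equation}
Since $p<2N$, the choice $r=p$ is allowed. For $p>2$ define $p^*\ge p$ by
$\frac1p+\frac1{p^*}=\frac12$.

\begin{definition}
Let $[f]_{k,\sigma}=|f|_{k,\sigma}$ for $k\le J$. For $k>J$ let
\begin{equation}\label{br}
[f]_{k,\sigma}=2^{kN/r}\|f_k\|_{L^\sigma L^r}+2^{k(1-N/p)}\|f_k\|_{L^\sigma L^{p^*}},
\end{equation}
where the last term is present only if $\frac1p+\frac1r<\frac12$. (This forces $p>2$ and
$N\ge3$.) We set
\[
\|f\|_{\M^\sigma}=\|f\|_{L^\sigma L^\infty}+\sup_k\,[f]_{k,\sigma}.
\]
\end{definition}
Bernstein's inequality gives $\|f\|_{\M^\sigma}\lesssim\|f\|_{\tL^\sigma E^0}$.

\begin{proposition}\label{prod}
Let $(\sigma,\sigma')=(1,\infty)$ or $(2,2)$. With constants independent of $I$,
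\begin{align}
\|fg\|_{L^1E^{-1}}&\lesssim\|f\|_{\M^\sigma}\|g\|_{\tL^{\sigma'}E^{-1}},\label{Pa}\\
\sum_{j>J}2^{jN/p}\|\D_j(fg)-S_{j-3}f\,g_j\|_{L^1L^p}
&\lesssim\|\n f\|_{\M^1}\|g\|_{\tL^\infty E^{-1}}.\label{Pb}
\end{align}
Moreover, for each $j$, $\D_j(S_Kf\,S_Kg)\to\D_j(fg)$ in $L^1L^\infty$ as $K\to\infty$,
uniformly for $(f,g)$ in bounded subsets of $\M^\sigma\times\tL^{\sigma'}E^{-1}$.
\end{proposition}

Applying \eqref{Pa} to functions independent of time, and then to
$\n(fg)=f\n g+g\n f$, we obtain
\begin{equation}\label{alg}
\|fg\|_{E^s}\lesssim\|f\|_{E^0}\|g\|_{E^s},\qquad s=-1,0.
\end{equation}

\section{A linear model with convection}\label{S3}
In this section $v,V,F$ are given, so that \eqref{P} is linear. On $I=[t_0,t_1]$ put
\begin{align*}
Y(t)&=\|(h,\n h,w)(t)\|_{E^{-1}},\\
X(I)&=\|(h,\n h,w)\|_{\tL^\infty E^{-1}}+\|w\|_{L^1E^1}+\sum_j\min(2^j,1)|h|_{j,1},\\
\kappa(I)&=\|(v,V)\|_{\M^2}+\|(V,\n V,\n v)\|_{\M^1}.
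\end{align*}
The quantity $X(\R^+)$ is equivalent to the norm of the class \eqref{class}. The
Cauchy--Schwarz inequality gives $\|(h,w)\|_{\tL^2E^0}\lesssim X(I)$.

\begin{proposition}\label{lin}
Fix $J$ large enough in terms of $N,p,a,j_0$. If $v,V$ are smooth in $x$ and
$(h,w)\in C(I;\mathcal S)$ solves \eqref{P}, then
\[
X(I)\lesssim \mathcal R:=Y(t_0)+\|F\|_{L^1E^{-1}}+\kappa(I)X(I).
\]
\end{proposition}

\begin{proof}
Each product in \eqref{P} or in $\n(V\cdot w)$ is of one of two kinds. Either $v$ or $V$,
taken in $\M^2$, multiplies $\n h$ or $\n w$, taken in $\tL^2E^{-1}$. Or one of
$V,\n V,\n v$, taken in $\M^1$, multiplies $w$ or $\n h$, taken in $\tL^\infty E^{-1}$.
Let $R_j=\D_j(v\cdot\n h)-S_{j-3}v\cdot\n h_j$. Proposition \ref{prod} gives
\begin{equation}\label{src}
\|(v\cdot\n h,\,V\cdot w,\,\n(V\cdot w),\,G)\|_{L^1E^{-1}}
+\sum_{j>J}2^{jN/p}\|R_j\|_{L^1L^p}\lesssim\mathcal R .
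\end{equation}

\emph{The blocks $j\le J$.} Consider first the system with $v=V=F=0$, in Fourier
variables. The part of $\hat w$ orthogonal to $\xi$ decays like $e^{-t|\xi|^2/2}$. For
$\omega=\hat w\cdot\xi/|\xi|$ we have $\p_t\hat h=-\mathrm i|\xi|\omega$ and
$\p_t\omega=-|\xi|^2\omega-\mathrm ia|\xi|\hat h$. Hence
\[
\frac d{dt}\Big(2a|\hat h|^2+|\omega|^2+\big|\omega+\mathrm i|\xi|\hat h\big|^2\Big)
=-2|\xi|^2\big(a|\hat h|^2+|\omega|^2\big).
\]
So the symbol of the semigroup is $O(e^{-c_1t|\xi|^2})$ for $|\xi|\le2^{J+2}$. On a fixed
annulus in this ball, its $\xi$-derivatives also decay exponentially, by Duhamel's
formula. The semigroup therefore has norm $O(e^{-c_24^jt})$ on the block $j$ in
$L^{p_j}$. This follows from Plancherel's theorem for $j\le j_0$, and from Young's
inequality for the finitely many $j\in(j_0,J]$. We treat all other terms, convection
included, as sources. By \eqref{src}, the blocks $j\le J$ contribute $O(\mathcal R)$ to
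$X(I)$.

\emph{The blocks $j>J$.} Put $e_j=\D^{-1}\dv w_j$, $d_j=h_j+e_j$ and $b=S_{j-3}v$. Since
$\dv\mathcal L=\D\dv$, the term $\dv w_j$ cancels in the equation for $d_j$:
\[
\p_td_j+b\cdot\n d_j+ad_j=ae_j+b\cdot\n e_j+\D_j(V\cdot w)-R_j+\D^{-1}\dv G_j .
\]
Set $H_j=|d|_{j,\infty}+|d|_{j,1}$ and $W_j=2^{-j}|w|_{j,\infty}+2^j|w|_{j,1}$. Then
$|e|_{j,\infty}\lesssim W_j$ and $|e|_{j,1}\lesssim4^{-j}W_j$. We use the $L^p$ estimate
for this transport equation, and \eqref{heat} for
$\p_tw_j-\mathcal Lw_j=G_j-a\n(d_j-e_j)$. They give
\[
H_j\le C(4^{-j}W_j+s_j),\qquad W_j\le C(H_j+4^{-j}W_j+s_j),
\]
where $C$ does not depend on $J$ and
\begin{align*}
s_j={}&|h(t_0)|_j+2^{-j}|w(t_0)|_j+|V\cdot w|_{j,1}+2^{jN/p}\|R_j\|_{L^1L^p}
+2^{-j}|G|_{j,1}\\
&+\|\n v\|_{L^1L^\infty}|d|_{j,\infty}+\|v\|_{L^2L^\infty}|w|_{j,2}.
\end{align*}
For $J$ large the terms $4^{-j}W_j$ are absorbed, so $H_j+W_j\lesssim s_j$. To conclude,
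recall that $h_j=d_j-e_j$ and note that $\sum_{j>J}s_j\lesssim\mathcal R$ by \eqref{src}.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{S4}
By Bernstein's inequality we may replace $q$ by $\max(p,q)$, and this preserves
\eqref{A} and \eqref{B}. These conditions give $|\frac1p-\frac1N|<\frac1q$. Thus
$p\le q<\infty$, and we can fix $r>q$ satisfying \eqref{r}.

\subsection{Estimates for the quasi-solution}
\begin{lemma}\label{quasi}
Let $\delta>0$. There are $\e_0$ and $L$, depending on $\delta,c,M$, such that the
following holds for $\e\le\e_0$. First, $\|U\|_{L^1(\R^+;E^{-1})}\le C(c,M)\e$. Second,
$\R^+$ splits into at most $L$ intervals, on each of which
$\|U\|_{\M^2}+\|(U,\n U)\|_{\M^1}\le\delta$.
\end{lemma}

\begin{proof}
Constants may depend on $c$ and $M$. The maximum principle gives $c\le\rho^1\le1+M$. Let
$\theta=\min(1,\frac{N-2}4)$. We claim that on $\R^+$, for $\sigma=1,2$,
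\begin{align}
\|\ell\|_{L^1E^0}+\sup_{j\le J}|\ell|_{j,2}&\lesssim\e,\label{Q1}\\
\|\ell_j\|_{L^\sigma L^q}&\lesssim2^{-j(N/q+2/\sigma)}&&(j>J),\label{Q2}\\
\|\ell_j\|_{L^\sigma L^{p^*}}&\lesssim\e^\theta2^{j(N/p-1-2/\sigma)}&&(j>J,\ p>2).\label{Q3}
\end{align}
Write $z^\flat=S_{J+10}z$, $z^\sharp=z-z^\flat$, $\ell^\flat=\ln(1+z^\flat)$ and
$\ell^\sharp=\ell-\ell^\flat$.

\emph{Step 1: the part $\ell^\flat$.} By \eqref{heat}, $\|z^\flat(t)\|_{E^0}$ is $O(\e)$
in $L^1\cap L^\infty(\R^+)$. By \eqref{alg},
$\|(z^\flat)^n\|_{E^0}\le(C\e)^{n-1}\|z^\flat\|_{E^0}$, and the spectrum of $(z^\flat)^n$
lies in a ball of radius $Cn$. Summing power series, we find that $\ell^\flat$ is $O(\e)$
in $L^\sigma(E^0\cap E^2)$. Hence $\ell^\flat$ satisfies \eqref{Q1}--\eqref{Q3}. In the
same way $b=(1+z^\flat)^{-1}-1$ is $O(\e)$ in $L^\infty E^0$.

\emph{Step 2: the blocks $j>J$ of $\ell^\sharp$.} Let $\Gamma\in C^\infty(\R)$ agree with
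$\ln(1+\cdot)$ on $[\min(c,\frac12)-1,\infty)$. Telescoping gives
\[
\ell^\sharp=\sum_{k\ge J+10}\nu_kz_k,\qquad
\nu_k=\int_0^1\Gamma'(S_kz+\tau z_k)\,d\tau,\qquad\|\n^n\nu_k\|_{L^\infty}\lesssim2^{nk}.
\]
So for all $n\in\mathbb N$ and $m\in[1,\infty]$,
\begin{equation}\label{meyer}
\|\ell^\sharp_j\|_{L^m}\lesssim\sum_{k\ge J+10}\min(1,2^{n(k-j)})\|z_k\|_{L^m}.
\end{equation}
We insert \eqref{heat} and take $n$ large. The choice $m=p$ gives
$\sum_{j>J}|\ell^\sharp|_{j,1}\lesssim\e$, and $m=q$ gives \eqref{Q2}.

For $p>2$ take $\frac1m=\frac\theta p+\frac{1-\theta}q$. Condition \eqref{B} gives
$m\le p^*$, and H\"older's inequality gives
\begin{equation}\label{zm}
\|\D_kz_0\|_{L^m}\lesssim\e^\theta2^{k(2\theta-N/m)},\qquad k>j_0.
\end{equation}
We have $2\theta-N/m<1$, because $\theta\le\frac12$ if $N\le4$, while
$N/m\ge\theta N/p>\theta$ if $N\ge5$. Hence \eqref{meyer} yields
$\|\ell_j^\sharp\|_{L^\sigma L^m}\lesssim\e^\theta2^{j(2\theta-N/m-2/\sigma)}$. Now
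\eqref{Q3} follows from Bernstein's inequality and $2\theta-N/p^*\le N/p-1$.

\emph{Step 3: the blocks $j\le J$ of $\ell^\sharp$.} If $p\le2$, then $N/p\ge1$ and
$\|\ell^\sharp\|_{L^\sigma L^p}\lesssim\|z^\sharp\|_{L^\sigma L^p}\lesssim\e$. Thus
$|\ell^\sharp|_{j,\sigma}\lesssim2^{jN/p}\e$.

If $p>2$, then $z^\sharp(0)$ is $O(\e)$ in $B^{N/p-2}_{p,1}$. By \eqref{zm} it is $O(1)$
in $B^{1-N/p}_{p^*,\infty}$. By H\"older's inequality it is $O(\e^{1/2})$ in
$B^{-1/2}_{4,2}$. So \eqref{heat} and \eqref{L4} show that $z^\sharp$ is $O(\e^{1/2})$ in
$L^1L^4\cap L^4L^4$. Pointwise,
\[
\ell^\sharp=\ln\big(1+(1+b)z^\sharp\big)
=(1+S_{J+3}b)z^\sharp+(b-S_{J+3}b)z^\sharp+O(|z^\sharp|^2).
\]
The first term on the right has no block $j\le J$, and
$\|b-S_{J+3}b\|_{L^4}\lesssim\|b\|_{E^0}$. The other two terms are therefore $O(\e)$ in
$L^\sigma L^2$, and $|\ell^\sharp|_{j,\sigma}\lesssim2^{jN/2}\e$. This completes the proof
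of \eqref{Q1}, which contains the first assertion of the lemma.

\emph{Step 4: the intervals.} Estimate \eqref{heat} bounds $\n z$ in
$L^1L^\infty\cap L^2L^\infty$ and $\n^2z$ in $L^1L^\infty$. Hence
\[
\int_0^\infty\big(\|U\|_{L^\infty}+\|U\|_{L^\infty}^2+\|\n U\|_{L^\infty}\big)\,dt\lesssim1.
\]
Given $\eta\in(0,1)$, cut $\R^+$ into $O(\eta^{-2})$ intervals on which this integral is
at most $\eta^2$. Let $I$ be one of them, and let $(f,\sigma)$ be $(U,1)$, $(U,2)$ or
$(\n U,1)$. Then $\|f\|_{L^\sigma(I;L^\infty)}\le\eta$. For $k>J$, H\"older's inequality
and \eqref{Q2} give
\[
2^{kN/r}\|f_k\|_{L^\sigma(I;L^r)}
\le\big(2^{kN/q}\|f_k\|_{L^\sigma L^q}\big)^{q/r}\|f_k\|_{L^\sigma(I;L^\infty)}^{1-q/r}
\lesssim\eta^{1-q/r}.
\]
The blocks $k\le J$ are $O(\e)$ by \eqref{Q1}. If the last term of \eqref{br} is present,
then $\theta>0$ and that term is $O(\e^\theta)$ by \eqref{Q3}. We choose $\eta$ small,
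and then $\e_0$.
\end{proof}

\subsection{Proof of the existence}
\subsubsection*{Construction of approximate solutions}
Take $\zeta\in C_c^\infty$ equal to $1$ near $0$, and put $P_ng=\zeta(\cdot/n)S_ng$. The
functions $\zeta(\cdot/n)$ are bounded in $E^0$ by scaling. By \eqref{alg}, the $P_n$ are
uniformly bounded on $E^{-1}$ and on $E^0$. We solve \eqref{P} with data $P_n(h_0,w_0)$
and with \eqref{coef} replaced by
\[
(v,V,F)=\big(S_n(U+w),\;S_nU,\;aP_nU\big).
\]

Suppose first that $v$ is given and is bounded with all its space derivatives. Then the
linear system \eqref{P} has an energy estimate in every $H^k$. Indeed $v\cdot\n$ is
antisymmetric up to a bounded operator, and the viscosity absorbs all the other first
order terms after at most one integration by parts. Polynomial weights only add terms of
the same kind. So Friedrichs' method gives a unique solution in $C([0,T];\mathcal S)$.

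Now take $v=S_n(U+\bar w)$, with $\bar w$ in a large ball of $C([0,T];L^2)$. Every
derivative of $S_n\bar w$ is bounded by a multiple of $\|\bar w\|_{L^2}$. The $H^1$
estimate for solutions and the $L^2$ estimate for differences show that
$\bar w\mapsto w$ is a contraction of this ball for small $T$. We obtain a maximal
solution $(h^n,w^n)\in C([0,T_n);\mathcal S)$. By the linear estimates, $T_n$ can be
finite only if $\|S_nw^n\|_{L^\infty}$ is unbounded on $[0,T_n)$.

\subsubsection*{Uniform bounds}
Let $I=[t_0,t]\subset[0,T_n)$ lie in one of the intervals of Lemma \ref{quasi}. The $S_n$
are uniformly bounded on $\M^\sigma$, so $\kappa(I)\lesssim\delta+X(I)$. Proposition
\ref{lin} gives
\[
X(I)\le C_1\big(Y(t_0)+C(c,M)\e+\delta X(I)+X(I)^2\big),
\]
with $C_1\ge1$ independent of $n$ and $\delta$. Fix $\delta=1/(4C_1)$, which determines
$L$. As long as $X(I)\le\delta$, we have
\[
X(I)\le2C_1\big(Y(t_0)+C(c,M)\e\big).
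\]
The function $t\mapsto X([t_0,t])$ is continuous and equals $Y(t_0)$ at $t=t_0$. For $\e$
small, a continuity argument on the $L$ successive intervals therefore gives
$X([0,T_n))\le C_2\e$, with $C_2$ independent of $n$. Since
$\|S_nw^n\|_{L^\infty}\lesssim2^n\|w^n\|_{E^{-1}}$, it follows that $T_n=\infty$.

\subsubsection*{Compactness arguments}
For fixed $K$, the functions $S_K(h^n,w^n)$ are bounded together with their space
derivatives. By \eqref{src}, their time derivatives are bounded in
$L^1(0,T;L^\infty)$ for every $T$. Helly's theorem and a diagonal extraction give a
subsequence along which they converge at every $(t,x)$, for every $K$. This defines a
limit $(h,w)$, and $X(\R^+)\le C_2\e$ by Fatou's lemma.

Apply $\D_j$ to the equations and integrate over $[0,t]$. By the last assertion of
Proposition \ref{prod}, each product $fg$ may be replaced by $S_Kf\,S_Kg$, with an error
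that tends to $0$ as $K\to\infty$ uniformly in $n$. The truncated products converge by
dominated convergence. So $(h,w)$ solves \eqref{P}--\eqref{coef} with data $(h_0,w_0)$.
By \eqref{Pa}, $\p_t(h_j,w_j)\in L^1(0,T;L^{p_j})$. Thus each block is continuous in time,
and the $\tL^\infty$ bound yields \eqref{class}.

It remains to note that \eqref{SW} and \eqref{P}--\eqref{coef} are equivalent in the class
\eqref{class}. This holds for every $p<2N$. With $\bar p=\max(p,2)$, the space
$\mathcal A=B^{N/\bar p}_{\bar p,1}$ is an algebra acting on
$\mathcal A'=B^{N/\bar p-1}_{\bar p,1}$ (see \cite[Chapter 2]{BCD}). The function $\rho^1$
is smooth for $t>0$. So, locally in $(0,\infty)\times\R^N$, we have
$\rho^{\pm1}\in C(\mathcal A)$, $u\in C(\mathcal A')\cap L^2(\mathcal A)$ and
$\n u\in L^1(\mathcal A)$. Either form of the mass equation gives
$\p_t\rho\in L^2(\mathcal A')$. Mollification then justifies the chain and Leibniz rules
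that lead from one system to the other. Theorem \ref{T1} is proved.\qed

\section{The proof of Theorem \ref{T2}}\label{S5}
Fix $j=j_0-5$ and a real $\phi\in\mathcal S$ with spectrum in $\{|\xi|\le2^{j_0}\}$ and
$\D_j(\phi^2)\ne0$. Let $K_n=\frac75\,2^n$. For $n\ge n_0$, with $n_0$ large,
$\phi\,e^{\pm\mathrm iK_nx_1}$ lies in the single block $n$. Sums below run over
$n\ge n_0$, the parameter $\eta>0$ is small, and $\mathbf e$ is the first basis vector. In
each case we suppose that a solution in the class \eqref{class} exists and reach a
contradiction.

\subsection{The first condition fails}
Here $4<p<N$. Let $\Phi=\sum_nn^{-1/p}(\ln n)^{-1}\phi(\cdot-2^n\mathbf e)$. Then
$\Phi\in L^p$, but $\D_j(\Phi^2)\notin L^m$ for any $m<p/2$. With $K=K_{n_0}$, take
\[
z_0=0,\qquad h_0=\eta\Phi\sin(Kx_1),\qquad w_0=\eta\Phi\cos(Kx_1)\mathbf e.
\]
Then $\Psi:=\D_j(w_0\cdot\n h_0)=\frac12\eta^2K\D_j(\Phi^2)$.

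Let $s=N/p-1>0$ and write $g^+=\sum_{k>j_0}g_k$. The equations and the usual law
$B^s_{p,1}\cdot B^s_{p,1}\subset B^{s-1}_{p,1}$ give
$\p_t(h,w)\in L^2(0,1;B^{s-1}_{p,1})$. Since $w^+$ and $\n h^+$ are bounded in
$B^s_{p,1}$, interpolation puts them in $C^\gamma([0,1];L^p)$ for some $\gamma>0$. By
\eqref{bony}, $\D_j(w\cdot\n h-w^+\cdot\n h^+)$ is bounded in $L^2$, and so are $h_j$ and
$\dv w_j$. We average the equation for $h_j$ over $[0,t]$ and find
\[
\Psi=O_{L^2}(t^{-1})+O_{L^{p/2}}(t^\gamma),\qquad0<t\le1.
\]
Hence $|\{|\Psi|>\tau\}|\lesssim(t\tau)^{-2}+(t^\gamma/\tau)^{p/2}$. For $\tau\le1$, take
$t$ to be a small positive power of $\tau$. As $\Psi$ is bounded and $p/2>2$, this gives
$\Psi\in L^m$ for some $m<p/2$, a contradiction.

\subsection{The first condition holds and the second fails}
Here $p<N$ and $s=N/p-1\ge N/q$. Take
\[
z_0=\eta\phi\sum_n2^{-ns}\cos(K_nx_1),\qquad h_0=0,\qquad w_0=\eta\phi\,\mathbf e.
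\]
All the norms of the data are $O(\eta)$. Put $g=w-\n h-w_0$, which tends to $0$ in
$E^{-1}$ as $t\to0$. The equation for $h$ reads
\begin{equation}\label{c2}
U\cdot w_0=\p_th+(w\cdot\n h+\dv w)-U\cdot g .
\end{equation}
Apply $\D_n$ and integrate over $I_n=[0,4^{-n}]$. We claim that each of the three terms
on the right is then $o(2^{-nN/p})$ in $L^p$. For the first this follows from
$h\in\tL^\infty E^0$. The second belongs to $L^2E^{-1}$ by \eqref{alg}, and we use the
Cauchy--Schwarz inequality in time. For the third we have
\[
\|U\|_{L^1(I_n;L^\infty)}\lesssim2^{-n},\qquad
\|U_k\|_{L^1L^m}\lesssim2^{-kN/p}\quad(k>J,\ 1\le m\le\infty),\qquad E^{-1}\subset L^N,
\]
where the middle bound comes from \eqref{meyer}. Thus \eqref{bony} gives
$\|\D_n(U\cdot g)\|_{L^1(I_n;L^p)}\lesssim2^{-nN/p}\|g\|_{L^\infty(I_n;E^{-1})}$, and the
claim follows.

On the left of \eqref{c2}, write $U=-\n z-\n(\ell-z)$. Since
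$e^{t\D}(\phi e^{\mathrm iK_nx_1})=e^{-tK_n^2}(\phi+o(1))e^{\mathrm iK_nx_1}$ on $I_n$,
the contribution of $-\n z$ is
\[
\eta^22^{-ns}K_n^{-1}(1-e^{-49/25})\big(\phi^2\sin(K_nx_1)+o_{L^p}(1)\big).
\]
Its norm is at least $c_3\eta^22^{-nN/p}$. The function $\ell-z=\sum(\nu_k-1)z_k$ obeys
\eqref{meyer} with an extra factor $\eta$, so it contributes $O(\eta^32^{-nN/p})$. For
small $\eta$ this contradicts the claim.

\subsection{Only the third condition fails}
Here $3\le N\le5$ and $2<p<q<\infty$. Consider
$\gamma=\Lambda(\frac12-\frac1p-\frac1q)+1-\frac N2$ as a function of $\Lambda$. It is
negative at $\Lambda=N$, by \eqref{A}. The failure of the third condition means that it is
positive at $\Lambda_0=2/(\frac1p-\frac1q)>N$. Fix $\Lambda\in(N,\Lambda_0)$ with
$0<\gamma<1$. Let $\Phi_n$ be a sum of $\lceil2^{n(\Lambda-N)}\rceil$ translates of
$\phi$, and take $h_0=0$ and
\[
z_0=\eta\sum_n2^{-n\Lambda/q}\Phi_n\cos(K_nx_1),\qquad
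w_0=\eta\sum_nn^{-2}2^{n(1-\Lambda/p)}\Phi_n\cos(K_nx_1)\mathbf e .
\]
We place the centres of all the translates, for all $n$, far enough apart. Then the norms
of the data are $O(\eta)$, and $\|\D_nz_0\|_{L^{p^*}}\lesssim2^{n(N/p-1+\gamma)}$. Near
the centres of $\Phi_n$, the $L^2$ norm of $\D_j(z_0w_0)$ is at least
$c_4\eta^2n^{-2}2^{n\gamma}$. Hence $\D_j(z_0w_0)\notin L^2$.

Let $y=e^h(w+\n h)$, so that $(1+z)y=\rho u+\n\rho$. Adding the gradient of the mass
equation to the momentum equation gives
\begin{equation}\label{c3}
\p_t\big((1+z)y^i\big)+a\p_i\big((1+z)e^h\big)
=\sum_k\p_k\Big(y^i\p_kz+(1+z)\big(\tfrac12e^h(\p_kw^i-\p_iw^k)-w^ky^i\big)\Big),
\end{equation}
where upper indices denote components. By \eqref{alg}, $y\in C([0,1];E^{-1})$, and
$w\otimes y$, $e^h\n w$ and $e^h-1$ belong to $L^2(0,1;E^{-1})$. For $g$ in this last
space, \eqref{heat} and H\"older's inequality in $L^{p^*}\times L^p$ give
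\[
\|\D_j(zg)\|_{L^1L^2}+\|\D_j(y\otimes\n z)\|_{L^1L^2}\lesssim\sum_n2^{n(\gamma-1)}<\infty .
\]
In the same way $\D_j(zy)(1)\in L^2$. Moreover $\D_j(zy)$ is continuous at $t=0$ with
values in $L^\infty$, because $\|\D_j(z_ny)\|_{L^\infty}\lesssim2^{n(1-N/p-N/q)}$ is
summable. Applying $\D_j$ to \eqref{c3} and integrating over $[0,1]$, we get
$\D_j(z_0w_0)\in L^2$, a contradiction.\qed

\section{Appendix}
We prove Proposition \ref{prod}. For four values of $j$, the function $\tilde g_j$ mixes
blocks measured in $L^2$ with blocks measured in $L^p$. The following lemma deals with
these values. It is the reason why we need no restriction such as
$\frac{2N}{N+2}\le p\le\frac{2N}{N-2}$.

\begin{lemma}\label{inter}
For $j_0-1\le j\le j_0+2$,
\[
\|[\D_j,S_{j-3}f]\tilde g_j\|_{L^{p_j}}\lesssim
\Big(\sum_{k\le j}2^{k/2}|f|_k\Big)\Big(\sum_{|i-j|\le2}|g|_i\Big).
\]
\end{lemma}

\begin{proof}
Normalize both factors to $1$. Put $m=p_j$, $\frac1{m_1}=\frac1m-\frac1{2N}>0$ and
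$f^-=S_{j-3}f$. Then $g_j$ is bounded in $L^m$, and $\tilde g_j$ in
$L^{\max(p,2)}\cap L^\infty$. All blocks of $f^-$ are measured in $L^2$. By Bernstein's
inequality, $\p^\alpha f^-$ is bounded in $L^{2N}$ for $|\alpha|\ge1$, and $\n^Nf^-$ is
bounded in $L^2\cap L^\infty$.

Expand $f^-(x-y)-f^-(x)$ by Taylor's formula in the integral that defines the commutator.
The remainder of order $N$ is bounded in $L^m$ by H\"older's inequality. The other terms
are multiples of $\p^\alpha f^-\,(\p^\alpha\varphi)(2^{-j}D)\tilde g_j$ with
$1\le|\alpha|<N$. Since $\D_j\tilde g_j=g_j$, it suffices after a dilation to prove that,
for all $g$,
\begin{equation}\label{key}
\|(\p^\alpha\varphi)(D)g\|_{L^{m_1}}\lesssim\|\varphi(D)g\|_{L^m}+\|g\|_{L^\infty}.
\end{equation}

The radial profile of $\varphi$ is first nondecreasing and then nonincreasing. So each
point is the end of a half-line on which the profile is largest at that point. On a
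half-line we have the Landau--Kolmogorov inequality
$\|\psi^{(k)}\|_\infty\lesssim\|\psi\|_\infty^{1-k/n}\|\psi^{(n)}\|_\infty^{k/n}$ for
$0<k<n$. It gives $|\p^\beta\varphi|\le C_{\beta,\eta}\,\varphi^{1-\eta}$ for all $\beta$
and all $\eta\in(0,1)$.

Take $\vartheta\in C_c^\infty$ supported in $[\frac12,2]$, with
$\sum_{n\ge0}\vartheta(2^n\tau)=1$ on $(0,1]$. Then $\p^\alpha\varphi=\sum_n\pi_n$, where
$\pi_n=\vartheta(2^n\varphi)\p^\alpha\varphi$. On the support of $\pi_n$, every derivative
of $2^n\varphi$ is $O(2^{\eta n})$, for every $\eta>0$. The same is therefore true of the
derivatives of $\pi_n/\varphi$ and of $2^n\pi_n$, and hence of the $L^1$ norms of their
kernels. Thus
\[
\|\pi_n(D)g\|_{L^m}\lesssim2^{\eta n}\|\varphi(D)g\|_{L^m},\qquad
\|\pi_n(D)g\|_{L^\infty}\lesssim2^{(\eta-1)n}\|g\|_{L^\infty}.
\]
H\"older's inequality gives the factor $2^{n(\eta-m/(2N))}$ in $L^{m_1}$. This is summable
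for small $\eta$, which proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prod}]
Let $\|f\|_{\M^\sigma}=1$ and $c_i=2^{-i}|g|_{i,\sigma'}$, with $\sum_ic_i=1$. We measure
the terms of \eqref{bony} in the norm
$\|\cdot\|_{(j)}=2^{j(N/p_j-1)}\|\cdot\|_{L^1L^{p_j}}$. To prove \eqref{Pa} we must sum
these norms over $j$.

\emph{The term $A_j$.} Suppose that $j\notin[j_0-1,j_0+2]$. Then all blocks of
$\tilde g_j$ have the exponent $p_j$. Taking $S_{j-3}f$ in $L^\infty$ gives
$\|A_j\|_{(j)}\lesssim\sum_{|i-j|\le2}c_i$. For the four remaining values we write
$A_j=S_{j-3}f\,g_j+[\D_j,S_{j-3}f]\tilde g_j$, and Lemma \ref{inter} gives the same bound.

\emph{The term $B_j$.} For $j\le J-2$, the same argument with $f$ and $g$ exchanged gives
$\|B_j\|_{(j)}\lesssim\sum_{i\le j}2^{i-j}c_i$. For $j>J-2$, let
$\frac1\lambda=\frac1p-\frac1r$. By \eqref{r}, $\lambda>N\ge2$ and $\lambda\ge p$. We take
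$\tilde f_j$ in $L^r$ and $S_{j-3}g$ in $L^\lambda$, and obtain
\[
\|B_j\|_{(j)}\lesssim\sum_{i\le j}2^{(i-j)(1-N/\lambda)}c_i.
\]

\emph{The term $C_j$.} Let $r_k=p_k$ for $k\le J$ and $r_k=r$ for $k>J$. Put
$\frac1m=\min(1,\frac1{r_k}+\frac1{p_i})$. As $|k-i|\le5$, the pair $(r_k,p_i)$ is one of
$(2,2)$, $(2,p)$, $(p,2)$, $(p,p)$, $(r,p)$. In each case $N/m>1$, by \eqref{r} and
$N\ge2$. The inequalities of Bernstein and H\"older give
\begin{equation}\label{hh}
\|f_kg_i\|_{L^1L^m}\lesssim2^{-i(N/m-1)}c_i .
\end{equation}
If $m\le p_j$, it follows that $\|\D_j(f_kg_i)\|_{(j)}\lesssim2^{(j-i)(N/m-1)}c_i$. This is
summable over $j\le i+3$. Since $p\le4$, the case $m>p_j$ occurs only when $j\le j_0$,
$k>J$ and $\frac1p+\frac1r<\frac12$. Then the last term of \eqref{br} gives
$\|f_kg_i\|_{L^1L^2}\lesssim c_i$. So $\|\D_j(f_kg_i)\|_{(j)}\lesssim2^{j(N/2-1)}c_i$,
which is summable over $j\le j_0$ because $N\ge3$. This proves \eqref{Pa}.

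For \eqref{Pb}, take $\sigma=1$ and $j>J$, and write
\[
\D_j(fg)-S_{j-3}f\,g_j=[\D_j,S_{j-3}f]\tilde g_j+B_j+C_j .
\]
The commutator is bounded by \eqref{comm}. The estimates of $B_j$ and $C_j$ used $f$ only
through the numbers $[f]_{k,1}$ with $k\ge j-3$. These are $O(2^{-j}\|\n f\|_{\M^1})$,
which gives \eqref{Pb}.

Finally, for $K\ge j+10$, the difference $\D_j(fg-S_Kf\,S_Kg)$ consists of the terms of
$C_j$ with $\max(k,i)\ge K$. By \eqref{hh} and Bernstein's inequality, it tends to $0$
geometrically in $L^1L^\infty$.
\end{proof}

\end{document}
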